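\documentclass[prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Tunneling From a Schwarzschild Black Hole in an Electromagnetic Universe to All Orders in the GUP and Beyond the WKB Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized uncertainty principle (GUP) changes the rate at which particles tunnel out of a black hole. For massive or charged particles this change has been known to first order in the GUP parameter $\alpha$, within the WKB approximation. We go past both limits for scalars and fermions on a Schwarzschild black hole immersed in an electromagnetic universe. We sum the Hamilton-Jacobi series to all orders, with mass, charge and angular momentum included, and show that it converges to an ordinary barrier integral. Near extremality the series diverges, and the barrier integral gives new power laws. We then obtain the first order correction directly from the wave equations. At thermal energies it differs from the Hamilton-Jacobi correction by terms of the same size. In the near-horizon approximation we find the temperature with neither WKB nor an expansion in $\alpha$.
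\end{abstract}

\maketitle

\section{Introduction}

A black hole is not entirely black. Hawking showed that it radiates at a temperature $T_H$ fixed by its surface gravity \cite{hawking}. The same temperature follows from continuing a wave around the horizon \cite{DR}, or from the imaginary part of the action of a tunneling particle \cite{tunnel}. Many approaches to quantum gravity suggest a minimal length, which can be modeled by a generalized uncertainty principle (GUP) with a parameter $\alpha$ \cite{KMM}. The GUP adds higher spatial derivatives to the Klein-Gordon and Dirac equations, and these correct the tunneling rate \cite{CWY,MWY}. \"Ovg\"un \cite{ovgun} applied the Hamilton-Jacobi (HJ) method to these equations on the Schwarzschild-electromagnetic black hole (SEBH) \cite{halilsoy}. For one branch of an entangled state, and with the metric expanded at the horizon, he reported
\begin{equation}
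T=T_H\sqrt{1-2\alpha m^2}
\label{old}
\end{equation}
for both scalars and fermions of mass $m$. (We omit a stray factor of the energy in the printed formula.)

The most complete treatment of this type of model known to us is that of Tao, Wang and Yang \cite{TWY}. They obtained the HJ rate of massive charged particles to first order. For massless neutral particles they gave a formal series of residues to all orders, under an assumption on the singularities of the radial momentum. Recent work is still of first order in $\alpha$ and of leading WKB order \cite{sucu}. Dispersion in a freely falling frame is a different problem, treated in \cite{disp,LR,DLS}. From that literature we borrow the use of momentum space near the horizon and of closed contour integrals. The link between horizon monodromy and temperature is also known \cite{DR,castro}.

This paper has three main results.
\begin{enumerate}
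\item The exact HJ rate with mass, charge and angular momentum is the barrier integral (\ref{gamow}). For small $\alpha$ it equals the convergent series (\ref{series}), whose coefficients (\ref{Phis}) and (\ref{Phif}) are in closed form. Near extremality it obeys the nonperturbative laws (\ref{exts}) and (\ref{extf}).
\item Without WKB, the first order corrections on the full geometry are (\ref{ds}) and (\ref{df}). The correction of every order vanishes for neutral modes as the energy tends to zero.
\item In the near-horizon approximation, (\ref{exacts}) and (\ref{exactf}) give the temperature to all orders in $\alpha$ and without WKB. They replace (\ref{old}), which for $\alpha m^2>0$ is a lower bound that is never attained.
\end{enumerate}

Section II fixes the geometry and the definition of the rate. Section III treats scalar particles and section IV treats fermions. Section V discusses the results and their limits.

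\section{The Schwarzschild-Electromagnetic Black Hole (SEBH)}

We set $G=c=\hbar=k_B=1$. The metric is
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad
f=1-\frac{2M}{r}+\frac{M^2(1-a^2)}{r^2}=\frac{(r-r_+)(r-r_-)}{r^2},
\end{equation}
with external parameter $0<a\le1$ and horizons $r_\pm=M(1\pm a)$. It has the Reissner-Nordstr\"om form with $Q=M\sqrt{1-a^2}$. We write $y=r-r_+$ and $r_0=r_+-r_-=2Ma$. The surface gravity and the Hawking temperature are
\begin{equation}
\kappa=\frac{r_0}{2r_+^2}=\frac{a}{M(1+a)^2},\qquad T_H=\frac{\kappa}{2\pi}.
\end{equation}
For a mode of energy $E$, mass $m$, charge $q$ and angular momentum $L$, put
\begin{equation}
\omega=E-\frac{qQ}{r},\qquad \mu^2=m^2+\frac{L^2}{r^2},\qquad \nu_0=\frac{\omega_+}{2\kappa}.
\end{equation}
A subscript $+$ denotes the value at $r_+$, and we assume $\omega_+>0$.

We express the tunneling rate and the temperature of a mode through one exponent $\nu$:
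\begin{equation}
\Gamma=e^{-4\pi\nu}=e^{-\omega_+/T},\qquad T=T_H\,\frac{\nu_0}{\nu}.
\label{rate}
\end{equation}
In the HJ method $\Gamma=e^{-4\im W}$, where $W$ is the outgoing radial action \cite{ovgun,TWY}, so $\nu_{\rm HJ}=\im W/\pi$. The same prescription makes sense for the wave equation. If the outgoing and ingoing modes are $y^{\pm i\nu}$ times single-valued functions, one circuit of the horizon multiplies their ratio by $e^{-4\pi\nu}$. For $\alpha=0$ both versions give $\nu=\nu_0$, and there is no correction beyond WKB \cite{nocorr}.

The ansatz of \cite{ovgun} is a weighted sum of an Alice branch and a Bob branch, and only the Alice branch is retained there. The wave equations are linear, so our results apply to each branch for any weights. When the two branches have the same quantum numbers, their sum has the same exponent $\nu$.

\section{Scalar Particles Tunneling from SEBH to All Orders in the GUP}

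After separation of variables, the generalized Klein-Gordon equation of \cite{ovgun}, minimally coupled to the electric field, is
\begin{equation}
A\,\phi(\alpha A)\,\psi=\frac{\omega^2}{f}\psi,\qquad \phi(x)=1-2x,\qquad
A=-\frac1{r^2}\partial_r\,r^2f\,\partial_r+\mu^2,
\label{KG}
\end{equation}
with $L^2=\ell(\ell+1)$. We read $\partial^i\partial_i$ as the spatial part of the covariant wave operator, so that $\alpha=0$ gives the usual equation.

\emph{The exact HJ rate.} Let $p=\partial_rW$, and define
\begin{equation}
z=\frac{\alpha\omega^2}{f},\qquad u=\alpha\mu^2,\qquad x=\alpha(fp^2+\mu^2).
\end{equation}
The HJ equation of (\ref{KG}) is $z=x\phi(x)$. It contains a term in $p^4$, which was dropped in the derivation of (\ref{old}). The root that survives as $\alpha\to0$ is
\begin{equation}
x(z)=\frac{1-\sqrt{1-8z}}{4},\qquad p=\frac{\omega}{f}\,P(z,u),\qquad P^2=\frac{x(z)-u}{z}.
\label{p}
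\end{equation}
The function $x(z)$ is holomorphic off the cut $[z_c,\infty)$, where $z_c=1/8$ and $x_c=x(z_c)=1/4$.

Assume $0<\alpha E^2<z_c$ and $u_+<x_c$. Then $z\ge z_c$ on a maximal finite interval $r_+<r\le r_t$, where $x$ is complex. Just beyond $r_t$ the momentum is real. It is also real just inside the horizon, where $x$ and $f$ are both negative. As $f\to0$ we have $|p|\sim|f|^{-3/4}$, which is integrable. The GUP has therefore replaced the pole at the horizon by a barrier of finite width, and
\begin{equation}
\pi\nu_{\rm HJ}=\int_{r_+}^{r_t}\frac{\bigl|\im\sqrt{x(z)-u}\,\bigr|}{\sqrt{\alpha f}}\,dr .
\label{gamow}
\end{equation}
On the barrier $|x|^2=z/2$ and ${\rm Re}\,x=1/4$. Using $2(\im\sqrt\zeta)^2=|\zeta|-{\rm Re}\,\zeta$, we obtain the exact HJ rate
\begin{equation}
\Gamma_{\rm HJ}=\exp\left\{-4\int_{r_+}^{r_t}\frac{dr}{\sqrt{2\alpha f}}
\left[\sqrt{\frac{z-u}{2}+u^2}-\frac14+u\right]^{1/2}\right\}.
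\end{equation}

\emph{The series and its convergence.} Let $\mathcal U$ be a closed disc centered at $r_+$, free of zeros of $r$ and $\omega$, on which $f/\omega^2$ is injective. Suppose that
\begin{equation}
|u\phi(u)|<|z|<z_c\qquad\text{on }\partial\mathcal U .
\label{H}
\end{equation}
For any given mode this holds if we take first $\mathcal U$ and then $|\alpha|$ small enough.

By the maximum principle, $|u\phi(u)/z|<1$ and $|u\phi(u)|<z_c$ throughout $\mathcal U$. The first inequality excludes $x(z)=u$, so $p^2$ has no zeros in $\mathcal U$. The second, together with $u_+<x_c$, gives $x(u\phi(u))=u$ on $\mathcal U$ by analytic continuation. Now write
\begin{equation}
P^2=\frac{x(z)-u}{z-u\phi(u)}\left(1-\frac{u\phi(u)}{z}\right).
\end{equation}
The first factor is holomorphic and nonzero for $|z|<z_c$, because $x(z)$ is injective. Hence $P$ is single-valued on the annulus $|u\phi(u)|<|z|<z_c$. It has there a Laurent expansion $P=\sum_{k\in\mathbb Z}\Phi_k(u)z^k$ with coefficients holomorphic in $u$.

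Since $f/\omega^2$ is injective, the only points of $\mathcal U$ with $z\in[z_c,\infty]$ are those of $[r_+,r_t]$. Thus $p$ is holomorphic in $\mathcal U$ minus this segment. Its boundary values on the two sides are complex conjugates, and $\im p>0$ on the lower side. Collapsing $\partial\mathcal U$ onto the segment gives
\begin{equation}
\nu_{\rm HJ}=\frac1{2\pi i}\oint_{\partial\mathcal U}p\,dr .
\label{contour}
\end{equation}
This also verifies, within $\mathcal U$, the assumption of \cite{TWY} that no singularities appear off the real axis. For $\alpha<0$ we take (\ref{contour}) as the definition of $\nu_{\rm HJ}$.

By (\ref{H}), the Laurent series converges uniformly and geometrically on $\partial\mathcal U$. Its terms with $k<0$ contribute to $p$ functions that are holomorphic in $\mathcal U$. The others have a pole at $r_+$ only. We arrive at the convergent expansion
\begin{equation}
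\boxed{\;\nu_{\rm HJ}=\sum_{k=0}^\infty\frac{\alpha^k}{k!}\,
\frac{d^k}{dr^k}\left[\frac{r^{2k+2}\,\omega^{2k+1}\,\Phi_k(\alpha\mu^2)}{(r-r_-)^{k+1}}\right]_{r=r_+}.\;}
\label{series}
\end{equation}

To find $\Phi_k$, take $u$ small, integrate by parts and use $x$ as the variable:
\begin{equation}
\Phi_k=\oint\frac{dz}{2\pi i}\frac{(x-u)^{1/2}}{z^{k+3/2}}
=\frac1{2k+1}\oint\frac{dx}{2\pi i}\frac{(1-u/x)^{-1/2}}{x^{k+1}\phi(x)^{k+1/2}}
=\frac1{2k+1}\sum_{l\ge0}\frac{(\frac12)_l}{l!}\,u^l\,[x^{k+l}]\,\phi(x)^{-k-1/2}.
\label{Phi}
\end{equation}
Here $(b)_l$ is the rising factorial and $[x^n]$ extracts a Taylor coefficient. For $\phi=1-2x$ that coefficient is $2^{k+l}(k+\frac12)_{k+l}/(k+l)!$, so
\begin{equation}
\Phi_k(u)=\frac{2^k(k+\frac12)_k}{(2k+1)\,k!}\;{}_2F_1\!\left(\tfrac12,\,2k+\tfrac12;\,k+1;\,2u\right).
\label{Phis}
\end{equation}
This extends to all admissible $u$ by analyticity. Since $\Phi_0=1+u/2+\dots$ and $\Phi_1(0)=1$, we have $\nu_{\rm HJ}/\nu_0=1+\alpha\delta_{\rm HJ}+O(\alpha^2)$ with
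\begin{equation}
\delta_{\rm HJ}=\frac{\mu_+^2}{2}+\frac1{\nu_0}\Res_{r=r_+}\frac{\omega^3}{f^2}
=\frac{\mu_+^2}{2}+\frac{(1+a)(3a-1)}{2a^2}\,\omega_+^2+\frac{3\omega_+\omega_+'}{2\kappa}.
\label{dHJ}
\end{equation}
This first term agrees with eqs. (58) and (60) of \cite{TWY}.

\emph{The approach to extremality.} For $m=L=q=0$ the series is $E\sum_k(\alpha E^2)^k\Phi_k(0)\,[f^k]\,(dr/df)$, where
\begin{equation}
r(f)=M\,\frac{1+\sqrt{a^2+(1-a^2)f}}{1-f}.
\end{equation}
This function has a pole at $f=1$ and, for $a<1$, a branch point at $f=-a^2/(1-a^2)$. Stirling's formula gives $\Phi_k(0)^{1/k}\to1/z_c$. The radius of convergence is therefore exactly
\begin{equation}
|\alpha|E^2=z_c\min\left\{1,\frac{a^2}{1-a^2}\right\}.
\label{radius}
\end{equation}
For small $a$, perturbation theory thus fails at energies far below $\alpha^{-1/2}$.

The integral (\ref{gamow}) still applies there. Take $q=0$, let $a\to0$ with the other parameters fixed, and put $r=r_++2Mas$. Then $f=4M^2a^2s(1+s)/r^2$. At fixed $s$ we have $z\to\infty$ and $x\simeq\pm i(z/2)^{1/2}$, so the integrand is asymptotic to $2^{-3/4}(E^2/\alpha)^{1/4}f^{-3/4}$. On the whole barrier it is bounded by a constant times $f^{-3/4}$, and $r_t$ stays bounded. Dominated convergence and the beta integral $\int_0^\infty[s(1+s)]^{-3/4}ds=B(\frac14,\frac12)$ give
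\begin{equation}
-\ln\Gamma_{\rm HJ}\sim2^{3/4}B(\tfrac14,\tfrac12)\,M\left(\frac{E^2}{\alpha}\right)^{1/4}a^{-1/2}\qquad(a\to0).
\label{exts}
\end{equation}
Without the GUP the exponent is asymptotic to $2\pi ME/a$. In this limit the GUP enhances the rate, and the temperature of the mode vanishes as $a^{1/2}$ instead of $a$.

\emph{Beyond the WKB approximation.} Hawking quanta have $\omega_+\sim\kappa$, so terms of order $\alpha\kappa^2$ matter as much as terms of order $\alpha\omega_+^2$. To find them we solve (\ref{KG}) order by order in the form
\begin{equation}
\psi=y^{i\nu}\sum_{j\ge0}\alpha^jv_j(y),\qquad \nu=\sum_{j\ge0}\alpha^j\nu_j,
\label{formal}
\end{equation}
with each $v_j$ meromorphic at $y=0$. Put $V=\omega^2/f$. A bar denotes the complex conjugate for $y>0$, continued analytically.

At order zero, $(r^2f\partial_r)^2\psi_0+r^4(\omega^2-f\mu^2)\psi_0=0$ with $r^2f=y(y+r_0)$. The outgoing Frobenius solution is $\psi_0=y^{i\nu_0}(1+cy+\dots)$, where
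\begin{equation}
c=-\frac{i\nu_0}{r_0}-\frac{b}{r_0^2(1+2i\nu_0)},\qquad b=(r^4\omega^2)'_+-r_0r_+^2\mu_+^2 .
\label{frob}
\end{equation}
Its Wronskian is $r^2f(\bar\psi_0\psi_0'-\bar\psi_0'\psi_0)=2i\nu_0r_0$. At order $j$ the equation reads
\begin{equation}
(A-V)\left(y^{i\nu_0}v_j+i\nu_j\psi_0\ln y\right)=S_j,
\end{equation}
where $S_j$ is $y^{i\nu_0}$ times a meromorphic function fixed by the lower orders. Variation of parameters involves the integrals of $r^2\psi_0S_j$ and $r^2\bar\psi_0S_j$. The first produces no logarithm, because $2i\nu_0$ is not an integer. The second produces one through its residue. Hence (\ref{formal}) exists to all orders, and
\begin{equation}
\nu_j=\frac{1}{2\nu_0r_0}\Res_{y=0}\,r^2\bar\psi_0S_j .
\label{nuj}
\end{equation}

The operator in (\ref{KG}) is real and formally symmetric with weight $r^2$, so the current built from $\psi$ and $\bar\psi$ is constant. This current is nonzero at $\alpha=0$, and it equals $y^{i(\nu-\bar\nu)}$ times a series of meromorphic functions. Therefore every $\nu_j$ is real. The ingoing mode is $\bar\psi$, and the monodromy around the horizon has eigenvalues $e^{\pm2\pi\nu}$.

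At first order $S_1=2A^2\psi_0$. A total derivative has no residue, so one factor of $A$ may be moved onto $\bar\psi_0$. Using $A\psi_0=V\psi_0$ and (\ref{frob}),
\begin{equation}
\frac{\nu_1}{\nu_0}=\frac1{\nu_0^2r_0}\Res_{y=0}\frac{r^6\omega^4\,\bar\psi_0\psi_0}{y^2(y+r_0)^2}
=\frac{\omega_+^2}{2\kappa}\left[\frac6{r_+}+\frac{4\omega_+'}{\omega_+}-\frac2{r_0}-\frac{2b}{r_0^2(1+4\nu_0^2)}\right].
\end{equation}
Inserting $b$ gives $T=T_H[1-\alpha\delta_{\rm s}+O(\alpha^2)]$ with
\begin{equation}
\boxed{\;\delta_{\rm s}=\delta_{\rm HJ}-\frac{\kappa^2}{\kappa^2+\omega_+^2}
\left[\frac{\mu_+^2}{2}-\frac{1+a}{a}\,\omega_+^2-\frac{\omega_+\omega_+'}{2\kappa}\right].\;}
\label{ds}
\end{equation}
The HJ value is recovered for $\omega_+\gg\kappa$, far in the tail of the spectrum. For comparison take $a=1$, $m=0$ and the thermal energy $E=\pi T_H$. Then $\delta_{\rm HJ}=\kappa^2(\frac12+2L^2)$, whereas $\delta_{\rm s}=\kappa^2(\frac9{10}+\frac25L^2)$.

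For $q=0$, $\delta_{\rm s}$ vanishes as $E\to0$. The same happens at every order. To see this, put $g=\phi(\alpha A)\psi$, which has the same exponent as $\psi$ and satisfies
\begin{equation}
Ag=\frac{E^2}{f}\,\phi(\alpha A)^{-1}g
\end{equation}
as a series in $\alpha$. Solve this with Cauchy data independent of $E$ and $\alpha$ at a point near $r_+$. Each order in $\alpha$ is entire in $E^2$, so we may expand $g=g_0+E^2g_1+\dots$. Then $Ag_0=0$, and consequently $Ag_1=f^{-1}\phi(\alpha A)^{-1}g_0=g_0/f$. Neither $g_0$ nor $g_1$ depends on $\alpha$. The trace of the monodromy thus obeys $\cosh2\pi\nu=\cosh2\pi\nu_0+O(E^4)$ at each order in $\alpha$. It follows that $\nu^2=\nu_0^2+O(E^4)$, that is,
\begin{equation}
\nu_j/\nu_0=O(E^2)\qquad\text{for every }j\ge1 .
\label{softs}
\end{equation}

\emph{Exact solution near the horizon.} We now set $f=2\kappa y$ and replace $r$ by $r_+$ elsewhere, so that $u=\alpha\mu^2$ is constant. Only $k=0$ then contributes to the contour integral (\ref{contour}). Gauss's formula for the arithmetic-geometric mean gives, for $0\le u<1/4$,
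\begin{equation}
T_{\rm HJ}=\frac{T_H}{\Phi_0(u)}=T_H\,{\rm AGM}\!\left(1,\sqrt{1-2u}\right).
\label{agm}
\end{equation}

In this approximation the exponent of the wave equation can also be found exactly. Let $\mu\neq0$, and map $y^s\mapsto\tau(s)\xi^{-s-1}$ for $s\in i\nu+\mathbb Z$, where $\tau(i\nu)=1$ and $\tau(s)=2\kappa s^2\tau(s-1)/\mu^2$. This sends $A=\mu^2-2\kappa\partial_yy\partial_y$ to multiplication by $\mu^2(1-\xi)$, and it sends $y$ to $(2\kappa/\mu^2)\partial_\xi\xi\partial_\xi$. The image $h$ of $A\phi(\alpha A)\psi$ therefore satisfies
\begin{equation}
(\xi h')'=\frac{\nu_0^2\,h}{(1-\xi)\,\phi(u(1-\xi))}.
\label{heun}
\end{equation}
At each order in $\alpha$, the function $\xi^{i\nu}h$ is a Laurent series in $1/\xi$ with finitely many positive powers of $\xi$. It solves an inhomogeneous equation with a regular singular point at infinity, so by induction it converges for $|\xi|>1$. The monodromy of (\ref{heun}) around the segment $[0,1]$ is analytic in $u$ for $u<1/2$ and has unit determinant. We have just shown that its Taylor series has the eigenvalue $e^{2\pi\nu}$. Hence the series for $\nu$ converges for small $u$, and its continuation is fixed by setting the trace equal to $2\cosh2\pi\nu$.

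Let $h_L$ be the solution regular at $0$ with $h_L(0)=1$. Let $h_R$ be the solution with $h_R(1)=0$ and $h_R'(1)=1$. The bracket $[g,h]=\xi(gh'-g'h)$ of two solutions is constant, and $[h_L,h_R]=h_L(1)$. The local expansions of (\ref{heun}) show that the logarithmic part of any solution $g$ is $[h_L,g]\,h_L\ln\xi$ at $0$ and $-\nu_0^2[g,h_R]\,h_R\ln(\xi-1)$ at $1$. The two local monodromies are thus
\begin{equation}
g\mapsto g+2\pi i\,[h_L,g]\,h_L,\qquad g\mapsto g-2\pi i\,\nu_0^2\,[g,h_R]\,h_R .
\end{equation}
Their product has trace $2+4\pi^2\nu_0^2h_L(1)^2$, so $\sinh\pi\nu=\pi\nu_0h_L(1)$. Integrating (\ref{heun}) twice from $0$ and iterating, we obtain
\begin{equation}
\boxed{\;\sinh\frac{\omega_+}{4T}=\pi\nu_0\sum_{n=0}^\infty I_n(u)\,\nu_0^{2n},\qquad
I_n(u)=\int\limits_{0<\xi_1<\dots<\xi_n<1}\prod_{i=1}^n\frac{\ln(\xi_{i+1}/\xi_i)\,d\xi_i}{(1-\xi_i)\,[1-2u(1-\xi_i)]},\;}
\label{exacts}
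\end{equation}
where $I_0=1$ and $\xi_{n+1}=1$.

At $u=0$ we have $h_L={}_2F_1(i\nu_0,-i\nu_0;1;\xi)$ and $h_L(1)=\sinh(\pi\nu_0)/(\pi\nu_0)$, so $I_n(0)=\pi^{2n}/(2n+1)!$. The integrands are positive. For $0<u<1/2$ and $n\ge1$ it follows that $I_n(0)<I_n(u)<I_n(0)(1-2u)^{-n}$, while $I_n(u)\le I_n(0)$ for $u\le0$. The sum therefore converges at every energy. For $0<u<1/2$ it gives $\nu_0<\nu<\nu_0/\sqrt{1-2u}$, or
\begin{equation}
T_H\sqrt{1-2\alpha\mu^2}<T<T_H .
\end{equation}
For $L=0$ the lower bound is (\ref{old}). Eq. (\ref{exacts}) also shows that $T\to T_H$ as $\omega_+\to0$ at finite $\alpha$.

Two checks are available. For small $\nu_0$ and $u$, the value $I_1=\pi^2/6+2u+O(u^2)$ gives $\nu/\nu_0\simeq1+2u\nu_0^2$, which matches the $\mu_+^2$ term of (\ref{ds}). For large $\nu_0$, the WKB solution of (\ref{heun}) gives $\ln h_L(1)\simeq\nu_0\int_0^1[\xi(1-\xi)\phi]^{-1/2}d\xi=\pi\nu_0\Phi_0(u)$, which matches (\ref{agm}).

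\section{Fermion Particles Tunneling from SEBH to All Orders in the GUP}

Let $\rho=\int_{r_+}^r dr/\sqrt f$ be the proper distance from the horizon. Then $r$ is an even analytic function of $\rho$, and $\sqrt f=\kappa\rho+O(\rho^3)$ is odd. After the angles are separated and the spinor is multiplied by $rf^{1/4}$, the generalized Dirac equation of \cite{CWY,ovgun} becomes
\begin{equation}
D(1-\alpha D^2)\chi=w\chi,\qquad w=\frac{\omega}{\sqrt f},\qquad
D=\begin{pmatrix}-i\partial_\rho&\bar\beta\\ \beta&i\partial_\rho\end{pmatrix},\qquad \beta=m+\frac{iL}{r}.
\label{Dirac}
\end{equation}
Here $L=\pm1,\pm2,\dots$ and $\bar\beta\beta=\mu^2$. We read $m^2-\partial^i\partial_i$ as $D^2$, which keeps the operator symmetric.

\emph{The exact HJ rate.} The symbol of $D$ has eigenvalues $\pm(fp^2+\mu^2)^{1/2}$. The HJ equation is again $z=x\phi(x)$, now with $\phi=(1-x)^2$. For $L=q=0$ it is the sextic equation of \cite{ovgun}. The relevant root is
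\begin{equation}
x(z)=\frac43\sin^2\!\left(\frac13\arcsin\sqrt{z/z_c}\right),\qquad z_c=\frac4{27},\qquad x_c=\frac13 .
\end{equation}
It is holomorphic and injective off $[z_c,\infty)$, and negative for $z<0$. On the barrier $x=\frac43\sin^2(\frac\pi6\pm i\vartheta)$ with $\cosh3\vartheta=\sqrt{z/z_c}$, which is not real. Near the horizon $|p|\sim|f|^{-2/3}$ is integrable.

These are the only properties of $x(z)$ that were used to derive (\ref{gamow}), (\ref{series}) and (\ref{Phi}). Those equations therefore hold for fermions. Now $[x^{k+l}](1-x)^{-2k-1}=(2k+1)_{k+l}/(k+l)!$, so
\begin{equation}
\Phi_k(u)=\frac1{2k+1}\binom{3k}{k}\,{}_2F_1\!\left(\tfrac12,\,3k+1;\,k+1;\,u\right).
\label{Phif}
\end{equation}
The first order term is again (\ref{dHJ}), and the radius of convergence is (\ref{radius}) with $z_c=4/27$.

For large $z$ we have $x\simeq z^{1/3}e^{\pm2\pi i/3}$, and the integrand of (\ref{gamow}) is asymptotic to $\frac{\sqrt3}{2}(E/\alpha)^{1/3}f^{-2/3}$. It is bounded on the barrier by a constant times $f^{-2/3}$. The argument that gave (\ref{exts}) now gives, for $q=0$,
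\begin{equation}
-\ln\Gamma_{\rm HJ}\sim2\sqrt3\,B(\tfrac13,\tfrac13)\,M\left(\frac{E}{2\alpha}\right)^{1/3}a^{-1/3}\qquad(a\to0).
\label{extf}
\end{equation}

\emph{Beyond the WKB approximation.} Since $y$ is proportional to $\rho^2$ near the horizon, we seek $\chi=\rho^{2i\nu}\sum_j\alpha^jv_j(\rho)$ with $v_j$ meromorphic at $\rho=0$. The ingoing mode is $\sigma_1\bar\chi$. A circuit in $\rho$ is two circuits in $y$ and multiplies the ratio of the modes by $\Gamma^2$, with $\Gamma$ as in (\ref{rate}).

At order zero $w=2\nu_0/\rho+O(\rho)$, and the outgoing solution is
\begin{equation}
\chi_0=\rho^{2i\nu_0}\begin{pmatrix}1+O(\rho^2)\\[2pt] \dfrac{\beta_+\rho}{4\nu_0-i}+O(\rho^3)\end{pmatrix}.
\end{equation}
The current $\chi_0^\dagger\sigma_3\chi_0$ is conserved and equals $1$. Hence
\begin{equation}
\chi_0^\dagger\chi_0=1+\frac{2\mu_+^2\rho^2}{1+16\nu_0^2}+O(\rho^4).
\end{equation}
At order $j$ we have $(D-w)(\rho^{2i\nu_0}v_j+2i\nu_j\chi_0\ln\rho)=S_j$, with $S_j$ fixed by the lower orders. Variation of parameters solves this as before, since $4i\nu_0$ is not an integer, and current conservation again makes $\nu_j$ real. The identity $\chi_0^\dagger(D-w)\eta=-i\partial_\rho(\chi_0^\dagger\sigma_3\eta)$, valid for any $\eta$, gives $2\nu_j=\Res_{\rho=0}\chi_0^\dagger S_j$.

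At first order $S_1=D^3\chi_0$. Moving one factor of $D$ to the left,
\begin{equation}
2\nu_1=\Res_{\rho=0}\,(w\chi_0)^\dagger D(w\chi_0)=\Res_{\rho=0}\left(w^3\chi_0^\dagger\chi_0-iw\,\partial_\rho w\right)
=2\Res_{r=r_+}\frac{\omega^3}{f^2}+\frac{16\nu_0^3\mu_+^2}{1+16\nu_0^2}.
\end{equation}
Here $w\,\partial_\rho w$ is a total derivative, $w^3d\rho=\omega^3f^{-2}dr$, and the factor $2$ comes from the double circuit. Comparing with (\ref{dHJ}), we find $T=T_H[1-\alpha\delta_{\rm f}+O(\alpha^2)]$ with
\begin{equation}
\boxed{\;\delta_{\rm f}=\delta_{\rm HJ}-\frac{\kappa^2}{\kappa^2+4\omega_+^2}\,\frac{\mu_+^2}{2}.\;}
\label{df}
\end{equation}
This differs from (\ref{ds}). The equality of the first order scalar and fermion temperatures is thus a feature of the WKB approximation. A spin dependence of another origin occurs in the zitterbewegung model of \cite{sucu}.

For neutral modes of low energy put $g=(1-\alpha D^2)\chi$, so that $Dg=Ef^{-1/2}(1-\alpha D^2)^{-1}g$. As in the scalar case, the terms of order $E^0$ and $E^1$ in $g$ do not depend on $\alpha$. Since $D$ is regular at $\rho=0$, the monodromy is $\mathcal M=1+E\mathcal M_1+O(E^2)$ with $\mathcal M_1$ independent of $\alpha$. Its eigenvalues are $e^{\pm4\pi\nu}$, so
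\begin{equation}
-4\sinh^22\pi\nu=\det(\mathcal M-1)=E^2\det\mathcal M_1+O(E^3).
\end{equation}
Hence $\nu^2=\nu_0^2+O(E^3)$, and $\nu_j/\nu_0=O(E)$ for every $j\ge1$.

\emph{Exact solution near the horizon.} Set $\sqrt f=\kappa\rho$ and replace $r$ by $r_+$ elsewhere. Eq. (\ref{Phif}) gives $\Phi_0=(1-u)^{-1/2}$, so $T_{\rm HJ}=T_H\sqrt{1-u}$ for $0\le u<1/3$.

In the wave equation a constant phase rotation makes $\beta=\mu$. We map $\rho^s\mapsto\tau(s)\xi^{-s-1}$, now with $\tau(s)=s\,\tau(s-1)/\mu$. This sends $\rho$ to $-\mu^{-1}\partial_\xi$ and $D$ to $\mu(\sigma_1-i\xi\sigma_3)$. The image $H$ of $D(1-\alpha D^2)\chi$ obeys
\begin{equation}
H'=-\frac{2\nu_0\,(\sigma_1-i\xi\sigma_3)}{(1-\xi^2)\,\gamma}\,H,\qquad \gamma=1-u(1-\xi^2).
\end{equation}
A constant change of basis with $\sigma_1\to-\sigma_1$ and $\sigma_3\to-\sigma_2$ turns this into
\begin{equation}
H_1'=\frac{2\nu_0H_2}{(1+\xi)\gamma},\qquad H_2'=\frac{2\nu_0H_1}{(1-\xi)\gamma}.
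\label{sys}
\end{equation}
For $u<1$ the function $\gamma$ has no zero on $[-1,1]$. By the argument following (\ref{heun}), the series for $\nu$ converges for small $u$, and the monodromy of (\ref{sys}) around $[-1,1]$ has trace $2\cosh4\pi\nu$.

Let $H^L$ be the solution regular at $-1$ with value $(1,0)$ there. Let $H^R$ be the solution regular at $1$ with value $(0,1)$ there. The bracket $[G,H]=G_1H_2-G_2H_1$ is constant, and $[H^L,H^R]=H^L_1(1)$. The logarithmic parts of a solution $G$ are $2\nu_0[H^L,G]\,H^L\ln(\xi+1)$ and $-2\nu_0[G,H^R]\,H^R\ln(\xi-1)$. The trace is therefore $2+16\pi^2\nu_0^2H_1^L(1)^2$, so $\sinh2\pi\nu=2\pi\nu_0H_1^L(1)$. Iterating (\ref{sys}) from $-1$ gives
\begin{equation}
\boxed{\;\sinh\frac{\omega_+}{2T}=2\pi\nu_0\sum_{n=0}^\infty J_n(u)\,(2\nu_0)^{2n},\qquad
J_n(u)=\int\limits_{-1<\xi_1<\dots<\xi_{2n}<1}\prod_{i=1}^{2n}\frac{d\xi_i}{[1+(-1)^i\xi_i]\,[1-u(1-\xi_i^2)]},\;}
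\label{exactf}
\end{equation}
with $J_0=1$.

At $u=0$ we have $H_1^L={}_2F_1(2i\nu_0,-2i\nu_0;1;\frac{1+\xi}{2})$, so $J_n(0)=\pi^{2n}/(2n+1)!$. For $0<u<1$ and $n\ge1$, positivity gives $J_n(0)<J_n(u)<J_n(0)(1-u)^{-2n}$. The sum converges at every energy, and
\begin{equation}
T_H(1-\alpha\mu^2)<T<T_H .
\end{equation}
Since $1-u>\sqrt{1-2u}$ for $0<u<1/2$, the value (\ref{old}) is again never attained. As a check, $J_1=\pi^2/6+2u+O(u^2)$ gives $\nu/\nu_0\simeq1+8u\nu_0^2$ for small $\nu_0$ and $u$, which matches the $\mu_+^2$ term of (\ref{df}).

\section{Conclusion}

We have obtained the HJ tunneling rate of scalars and fermions from the SEBH to all orders in the GUP parameter, with mass, charge and angular momentum included. For $\alpha>0$ the pole at the horizon opens into a barrier, and the usual residue corrections are the expansion of its penetration integral. The external parameter $a$ controls the range of this expansion. As $a\to0$ at fixed energy, the HJ temperature vanishes as $a^{1/2}$ for scalars and as $a^{1/3}$ for fermions.

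The wave equations show that the HJ correction is incomplete at thermal energies, already at first order. The full correction depends on the spin, and at every order it vanishes for neutral modes as $E\to0$. Near the horizon the whole series can be summed. For $\alpha m^2>0$ and $L=0$ the resulting temperature lies strictly between (\ref{old}) and $T_H$.

These results have limits. They use the tunneling prescription (\ref{rate}), with the GUP imposed in the static frame, and we have not derived that prescription from a quantum state. The background is fixed, so we draw no conclusion about remnants. The near-extremal powers depend on the form of $\phi$ at large momentum, and the terms beyond WKB depend on the operator orderings in (\ref{KG}) and (\ref{Dirac}). The near-horizon formulas omit curvature terms such as the $\omega_+^2$ term of (\ref{dHJ}). On the full geometry the exponent of the wave equation is determined order by order, and we do not claim that this series converges.

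\end{document}
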